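\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}

\title[Poset fiber theorems and non-crossing partitions]{Poset fiber theorems for double
Cohen-Macaulayness and convex ear decompositions, with applications to non-crossing
partitions of all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show, by a case-free argument, that the proper part of the non-crossing partition lattice
of every finite Coxeter group is doubly shellable and has a convex ear decomposition. We also
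show that every homotopy Cohen-Macaulay interval in the absolute order of a real or complex
reflection group has a doubly homotopy Cohen-Macaulay proper part. This covers the
non-crossing partition lattices of all well-generated groups. The first result comes from a
poset fiber theorem which passes from the domain of a map to its target. In the opposite
direction, we give a counterexample to a fiber theorem of Kallipoliti and Kubitzke, prove a
replacement for every degree of Cohen-Macaulay connectivity, and determine which elements can
be deleted from the poset of injective words.
\end{abstract}

\maketitle

\section{Introduction and results}

Our subject is the effect of deleting an element on the topology of non-crossing partition
lattices and related posets. Following Baclawski \cite{Bac}, a poset is
\emph{$k$-Cohen-Macaulay} if deleting fewer than $k$ elements always leaves a Cohen-Macaulay
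poset of the same rank. For $k=2$ one says \emph{doubly} Cohen-Macaulay. Replacing
``Cohen-Macaulay'' by ``homotopy Cohen-Macaulay'' or by ``shellable'' gives two successively
stronger properties. Another strengthening of double Cohen-Macaulayness is the existence of a
\emph{convex ear decomposition} in the sense of Chari \cite{Chari}; see \cite{Swartz}.

Call a surjective rank-preserving poset map $f:P\to Q$ between graded posets a \emph{Quillen
map} if all fibers $f^{-1}(\langle q\rangle)$ are homotopy Cohen-Macaulay, where
$\langle q\rangle=Q_{\le q}$. Quillen \cite{Q} proved that homotopy Cohen-Macaulayness lifts
from $Q$ to $P$ along such a map. Kallipoliti and Kubitzke
\cite[Theorem 1.1 and Corollary 1.2]{KK} stated an analogue for the deletion of an element
$x\in P$, with hypotheses on the principal ideals $\langle p\rangle-\{x\}$. (All references to
\cite{KK} are to its arXiv version.) These hypotheses do not suffice: Example \ref{ex:counter}
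is a counterexample with seven elements. Our first theorem places the condition on the fibers
instead. It uses a single map, allows every $k$, and drops the requirement of \cite{KK} that a
deleted element be the only preimage of its image.

\begin{theorem}\label{th:up}
Let $f:P\to Q$ be a Quillen map and let $Q$ be $k$-homotopy Cohen-Macaulay. Assume that for
every $q\in Q$ and every $A\subseteq f^{-1}(Q_{<q})$ with $|A|<k$, the poset
$f^{-1}(\langle q\rangle)-A$ is homotopy Cohen-Macaulay of rank $\rank(q)$. Then $P$ is
$k$-homotopy Cohen-Macaulay.
\end{theorem}

Our main fiber theorems go in the other direction, from $P$ to $Q$. They assume nothing about
deleting elements from $Q$ or from the fibers. We write $\bar Q$ for the proper part of a
bounded poset $Q$.

\begin{theorem}\label{th:down}
Let $f:P\to Q$ be a Quillen map, where $P$ has a minimum and $Q$ is bounded of rank at least
two. Assume that $f$ is injective on each principal order ideal of $P$ and that the non-empty
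open intervals of $P$ are doubly homotopy Cohen-Macaulay. Then $\bar Q$ is doubly homotopy
Cohen-Macaulay.
\end{theorem}

The condition on intervals is automatic if $P$ is a simplicial complex, ordered by inclusion.
The fibers are then subcomplexes, and if they have compatible shellings we obtain much more.

\begin{theorem}\label{th:ears}
Let $X$ be a pure simplicial complex, let $Q$ be a bounded graded poset of rank at least two,
and let $f:X\to Q$ be a surjective rank-preserving poset map which is injective on the faces of
each simplex. Suppose that each fiber $X_q=f^{-1}(\langle q\rangle)$ is pure and is given a
shelling $\prec$. For $H\in X$ let $R(H)$ be the restriction face of $H$ in the shelling of
$X_{f(H)}$. Assume that, whenever $G\subseteq H$ are faces of $X$,
\begin{enumerate}
\item[(i)] $R(G)\subseteq R(H)$, and
\item[(ii)] every $G'$ with $f(G')=f(G)$ and $G'\prec G$ is contained in some $H'$ with
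$f(H')=f(H)$ and $H'\preceq H$.
\end{enumerate}
Then $\bar Q$ has a convex ear decomposition and is doubly shellable.
\end{theorem}

The model for this theorem is the convex ear decomposition of geometric lattices due to Nyman
and Swartz \cite{NS}, which is a special case (Remark \ref{rem:geom}). Related constructions
were given by Schweig \cite{Schweig} and Woodroofe \cite{Wood}.

The lattice $\NC(W)$ of non-crossing partitions is shellable for every finite Coxeter group
$W$, by Athanasiadis, Brady and Watt \cite{ABW}, and for every well-generated complex
reflection group, by M\"uhle \cite{Mu}. In type $A$ it is supersolvable \cite{Hersh}, so its
proper part is doubly Cohen-Macaulay by Welker \cite{Welker} and has a convex ear
decomposition by Schweig \cite{Schweig}. Answering a question of Athanasiadis,
\cite[Theorem 1.3]{KK} asserts double homotopy Cohen-Macaulayness in types $A$ and $B$, with a
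proof that uses the fiber theorem discussed above. These two types are also the ones listed in
\cite{ADK}, and we know of no later result for the others. The next theorem confirms the
assertion, strengthens it, and extends it to all types.

\begin{theorem}\label{th:NC}
Let $W$ be a finite Coxeter group of rank at least two. The proper part of $\NC(W)$, and more
generally every non-empty open interval of $\NC(W)$, has a convex ear decomposition and is
doubly shellable.
\end{theorem}

The proof does not use the classification. ``Doubly'' cannot be improved: in rank at least
three the proper part of $\NC(W)$ is never $3$-Cohen-Macaulay (Remark \ref{rem:sharp}). For
double homotopy Cohen-Macaulayness itself, neither a root system nor a Coxeter element is
needed.

\begin{theorem}\label{th:abs}
Let $W$ be a finite real or complex reflection group and let $[u,v]$ be an interval of rank at
least two in its absolute order. If $[u,v]$ is homotopy Cohen-Macaulay, then $(u,v)$ is doubly
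homotopy Cohen-Macaulay. The same holds for Cohen-Macaulayness over a field. In particular, the
proper part of $\NC(W)$ is doubly homotopy Cohen-Macaulay for every well-generated complex
reflection group $W$ of rank at least two.
\end{theorem}

The theorem also applies to all intervals of rank at least two in the absolute order on $B_n$,
since these are shellable \cite{Ka}. We do not know whether the stronger conclusions of Theorem
\ref{th:NC} hold for all non-real well-generated groups.

Finally, let $\I_n$ be the poset of injective words on $n$ letters. Athanasiadis asked about
the topology of $\I_n-\{\emptyset,x\}$, and \cite[Theorem 1.4]{KK} states that this poset is
always homotopy Cohen-Macaulay. The answer in fact depends on $x$.

\begin{theorem}\label{th:words}
Let $n\ge3$ and let $x\in\I_n$ be a non-empty word. Then $\I_n-\{\emptyset,x\}$ is homotopy
Cohen-Macaulay if and only if $x$ has at least two letters.
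\end{theorem}

Section \ref{sec:prelim} collects the background. Section \ref{sec:fiber} contains the
counterexample and the proofs of the three fiber theorems. Theorems \ref{th:NC} and
\ref{th:abs} are proved in Section \ref{sec:NC}, and Theorem \ref{th:words} in Section
\ref{sec:words}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partial orders and simplicial complexes}
All posets and complexes are finite. A poset is \emph{graded} of rank $n$ if all its maximal
chains have length $n$; minimal elements have rank $0$. Topological properties of $P$ are those
of its order complex $\Delta(P)$. Every space is $(-2)$-connected, and $(-1)$-connected means
non-empty. A map is \emph{null-homotopic} if it extends over the cone on its domain; for an
empty domain this says that the target is non-empty. A $d$-dimensional complex is
\emph{spherical} if it is $(d-1)$-connected, and \emph{homotopy Cohen-Macaulay} if the links
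of all its faces, including $\emptyset$, are spherical.

We use the following standard facts, for which we refer to \cite{BjTop}.
\begin{enumerate}
\item[(T1)] The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected.
\item[(T2)] If $Y'$ arises from $Y$ by attaching a cone along a $(k-1)$-connected subcomplex,
then the pair $(Y',Y)$ is $k$-connected. Applying this to links shows that an $n$-dimensional
homotopy Cohen-Macaulay complex remains so when a cone is attached along an
$(n-1)$-dimensional homotopy Cohen-Macaulay subcomplex.
\item[(T3)] A graded poset $P$ is homotopy Cohen-Macaulay if and only if all open intervals of
$P\cup\{\hz,\ho\}$ are spherical. The analogous criterion holds over a field. Homotopy
Cohen-Macaulayness is preserved by links, joins and rank selection.
\item[(T4)] Pointwise comparable poset maps are homotopic. A poset map $f:P\to Q$ is a homotopy
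equivalence if all $f^{-1}(Q_{\le q})$ are contractible, or if all $f^{-1}(Q_{\ge q})$ are.
\end{enumerate}

\begin{theorem}[{\cite[Corollary 9.7]{Q}}]\label{th:Quillen}
Let $f:P\to Q$ be strictly order-preserving and let $Q$ be homotopy Cohen-Macaulay of rank $n$.
If each $f^{-1}(\langle q\rangle)$ is homotopy Cohen-Macaulay of rank $\rank(q)$, then $P$ is
homotopy Cohen-Macaulay of rank $n$.
\end{theorem}

A \emph{shelling} of a pure complex is a linear order of its facets such that, for each facet
$F$, the faces of $F$ lying in no earlier facet form an interval $[R(F),F]$. The face $R(F)$ is
the \emph{restriction} of $F$. The number of facets with $R(F)=F$ is the top reduced Betti
number. The link of a face $\gamma$ inherits a shelling, with restrictions $R(F)-\gamma$. A
\emph{ridge} is a face of codimension one. A shellable complex in which each ridge lies in at
most two facets is a PL sphere or a PL ball, and the boundary of the ball is generated by the
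ridges lying in only one facet \cite{BjTop}. If a bounded graded poset has an EL-labeling, then
the lexicographic order is a shelling of its proper part, and the restriction of a maximal
chain consists of the elements at which its labels descend \cite{Bj80}.

A \emph{convex ear decomposition} of a pure $(d-1)$-dimensional complex is a sequence of
subcomplexes $\Delta_1,\dots,\Delta_m$ covering it, with the following properties. The complex
$\Delta_1$ is the boundary of a simplicial $d$-polytope. For $j\ge2$, the complex $\Delta_j$ is
a $(d-1)$-ball isomorphic to a subcomplex of such a boundary, and
$\Delta_j\cap(\Delta_1\cup\dots\cup\Delta_{j-1})=\partial\Delta_j$.

\subsection{Non-crossing partitions}\label{sub:NC}
Let $W$ be a finite real or complex reflection group with set of reflections $T$, and let
$\ell(w)$ be the least number of reflections with product $w$. The \emph{absolute order} is
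given by $u\le_T v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. Its intervals are graded by $\ell$, and
$[u,v]\cong[e,u^{-1}v]$. A product $w_1\cdots w_k$ is \emph{reduced} if its length is
$\sum\ell(w_i)$. Since $ab=b(b^{-1}ab)$ and $\ell$ is invariant under conjugation, we have the
\emph{subword property}: deleting factors from a reduced product equal to $w$ leaves a reduced
product which is $\le_T w$. If $W$ is well-generated and $c$ is a Coxeter element, then
$\NC(W)=[e,c]$. Up to isomorphism this does not depend on $c$; see \cite{ABW,Mu}.

Now let $W$ be a finite Coxeter group, acting essentially on a Euclidean space. Fix a positive
system, let $\rho_t$ be the positive unit root of $t\in T$, and let $c$ be a bipartite Coxeter
element. The roots of any reduced word for $w$ form a basis of $\Mov(w)=\mathrm{im}(w-1)$.
Define the bilinear form
\[E(\alpha,\beta)=\bigl(2(1-c)^{-1}\alpha,\beta\bigr).\]
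There is a total order $<$ on $T$, due to Steinberg, such that the following hold.
\begin{enumerate}
\item[(E1)] $E(\alpha,\beta)+E(\beta,\alpha)=2(\alpha,\beta)$. In particular
$E(\rho_t,\rho_t)=1$.
\item[(E2)] If $s\ne t$ and $st\le_T c$, then $E(\rho_s,\rho_t)=0$.
\item[(E3)] $E(\rho_s,\rho_t)\ge0$ if $s\le t$, and $E(\rho_s,\rho_t)\le0$ if $s>t$.
\end{enumerate}
Here (E1) follows from $(1-c)^{-1}+(1-c^{-1})^{-1}=1$. Property (E2) is
\cite[Lemma 2.2]{ABMW}, and (E3) is a theorem of Brady and Watt
\cite[Theorem 3.7 (b), (d)]{BW}. These sources take $W$ irreducible. In general one
concatenates the orders of the irreducible components, between which $E$ vanishes.

\subsection{The poset of injective words}
The poset $\I_n$ consists of the words on $\{1,\dots,n\}$ without repeated letters, ordered by
containment as subwords. It is the face poset of a Boolean cell complex \cite{Farmer} and is
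shellable \cite{BjWa}. Shellings of pure Boolean cell complexes are defined by the same
interval condition as above, and the face poset of a shellable one is homotopy Cohen-Macaulay;
see \cite{Bj84,JW}.

\section{Poset fiber theorems}\label{sec:fiber}

\subsection{A poset fiber theorem for $k$-homotopy Cohen-Macaulay posets}
Let $P$ be graded, without minimum or maximum, and let $x\in P$ be such that $P-\{x\}$ is
graded. According to \cite[Corollary 1.2]{KK}, the poset $P-\{x\}$ is homotopy Cohen-Macaulay
if there is a Quillen map $f:P\to Q$ such that $f^{-1}(f(x))=\{x\}$ and the posets $Q$,
$Q-\{f(x)\}$ and $\langle p\rangle-\{x\}$, for $f(p)>f(x)$, are homotopy Cohen-Macaulay.

\begin{example}\label{ex:counter}
Let $P$ have minimal elements $a,b,x$ and maximal elements $p_1,p_2>a,x$ and $p_3,p_4>b,x$. Let
$Q$ arise by identifying $p_1$ and $p_3$ to one element $q$, and let $f$ be the quotient map. A
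graded poset of rank one is homotopy Cohen-Macaulay exactly when it is connected. The only
fiber which is not a principal ideal is the path $a,p_1,x,p_3,b$. The poset $Q$ is connected,
$Q-\{x\}$ is the path $p_2,a,q,b,p_4$, and each $\langle p_i\rangle-\{x\}$ is a chain. So all
the hypotheses hold, but $P-\{x\}$ is disconnected.

For every other element of $P$, the identity map satisfies the hypotheses. Hence the assertion
on double Cohen-Macaulayness in that corollary fails too. Adjoining a minimum and a maximum
gives a counterexample to \cite[Theorem 1.1]{KK}. The proof there restricts a null-homotopy in
a fiber to the fiber with $x$ deleted, which is not possible in general.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:up}]
Let $n=\rank(Q)$. For $0\le j\le n+1$ let $P_j$ consist of the elements of $P$ of rank less
than $j$ and the elements of $Q$ of rank at least $j$, where $p<q$ if $f(p)<q$. Then $P_0=Q$
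and $P_{n+1}=P$. We assume that $P_j$ is $k$-homotopy Cohen-Macaulay of rank $n$ and prove the
same for $P_{j+1}$.

Let $g:P_{j+1}\to P_j$ be $f$ in rank $j$ and the identity elsewhere, and let
$A\subseteq P_{j+1}$ with $|A|<k$. The poset $Y=P_j-g(A)$ is homotopy Cohen-Macaulay of rank
$n$. We claim that $g^{-1}(Y_{\le z})$ is homotopy Cohen-Macaulay of rank $\rank(z)$ for all
$z\in Y$, and argue by induction on $\rank(z)$. If $\rank(z)<j$, this fiber is $Y_{\le z}$. If
$\rank(z)=j$, it is $f^{-1}(\langle z\rangle)$ with fewer than $k$ elements of lower rank
deleted, and the hypothesis applies. If $\rank(z)>j$, it is a cone over $g^{-1}(Y_{<z})$, and
Theorem \ref{th:Quillen} applies to $g^{-1}(Y_{<z})\to Y_{<z}$. This proves the claim. By
Theorem \ref{th:Quillen}, $g^{-1}(Y)$ is homotopy Cohen-Macaulay of rank $n$.

The remaining elements $p$ of $P_{j+1}-A$ all have rank $j$. The link of such a $p$ lies in
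$\Delta(g^{-1}(Y))$ and is the join of $\Delta(P_{<p}-A)$ and $\Delta(Q_{>f(p)}-A)$. These two
complexes are homotopy Cohen-Macaulay of dimensions $j-1$ and $n-j-1$, by the hypotheses on the
fibers and on $Q$ respectively. Adding the elements $p$ one at a time and using (T2) completes
the proof.
\end{proof}

\subsection{A poset fiber theorem for doubly homotopy Cohen-Macaulay posets}
We need two general lemmas.

\begin{lemma}\label{lem:delete}
Let $Q$ be a bounded homotopy Cohen-Macaulay poset and let $x\in\bar Q$. Assume that for all
$u<x<v$ the inclusion
\[\Delta((u,x))*\Delta((x,v))\hookrightarrow\Delta((u,v)-\{x\})\]
is null-homotopic. Then $\bar Q-\{x\}$ is homotopy Cohen-Macaulay of the same rank as $\bar Q$.
The same holds for Cohen-Macaulayness over a field.
\end{lemma}

\begin{proof}
For intervals of rank two the hypothesis says that $(u,v)\neq\{x\}$. Hence $Q-\{x\}$ is graded,
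with the rank function of $Q$. The complex $\Delta((u,v))$ arises from $\Delta((u,v)-\{x\})$ by
attaching a cone along the displayed join, so a null-homotopy gives a retraction of the former
onto the latter. Retracts inherit the vanishing of homotopy and homology groups, and (T3)
applies.
\end{proof}

\begin{lemma}\label{lem:join}
Let $A$ and $B$ be complexes of dimensions $a,b\ge-1$, with $B$ spherical. Let $A^+$ arise from
$A$ by attaching cones, with distinct apexes, along subcomplexes $A_1,\dots,A_m$. If $A^+$ is
$a$-connected, then a map $A*B\to Y$ is null-homotopic provided that its restriction to each
$A_i*B$ is.
\end{lemma}

\begin{proof}
The null-homotopies extend the map to $A^+*B$, which is $(a+b+1)$-connected by (T1). Since
$\dim(A*B)=a+b+1$, the inclusion $A*B\hookrightarrow A^+*B$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:down}]
Let $n=\rank(Q)$; in Step 1 we also allow $n=1$. Since the fibers are graded, every $p\in P$
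lies below a preimage of each $q\ge f(p)$. So for $u<v$ in $Q$ and $p\in f^{-1}(u)$, the
restricted map
\begin{equation}\label{eq:restrict}
\{z\in P: z\ge p,\ f(z)\le v\}\longrightarrow[u,v]
\end{equation}
satisfies the hypotheses again. For $y\le z$ in $P$, write $A_{y,z}=f(\Delta((y,z)))$. This
subcomplex of $\Delta(Q)$ is isomorphic to $\Delta((y,z))$.

\smallskip\noindent\emph{Step 1.} Let $C$ arise from $\Delta(\bar Q)$ by attaching a cone along
$A_{\hz,h}$ for each maximal element $h\in P$. We show by induction on $n$ that $\bar Q$ is
$(n-3)$-connected and that $C$ is $(n-2)$-connected.

This is clear for $n=1$. For $n\ge2$ let $P^\circ=f^{-1}(\bar Q)$. We use the usual mapping
cylinder $M=P^\circ\sqcup\bar Q$, in which $p<q$ if $f(p)\le q$. By (T4), the map $M\to\bar Q$
given by $f$ and the identity is a homotopy equivalence. Build $M$ from $P^\circ$ by adding the
elements of $\bar Q$ in order of decreasing rank. An element $q$ of rank $r$ is attached along
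the join of $f^{-1}(\langle q\rangle)-\{\hz\}$ and $(q,\ho)$. The first factor is
$(r-2)$-connected by hypothesis, and the second is $(n-r-3)$-connected by induction and
\eqref{eq:restrict}. So the join is $(n-3)$-connected, and the pair $(M,P^\circ)$ is
$(n-2)$-connected.

The poset $P$ is the fiber over $\ho$ and hence is homotopy Cohen-Macaulay. By rank selection
$P^\circ$ is $(n-3)$-connected, and therefore so is $\bar Q$. Moreover, $C$ is homotopy
equivalent to $\Delta(M)\cup\Delta(P-\{\hz\})$. This space arises from the $(n-2)$-connected
complex $\Delta(P-\{\hz\})$ by the same cone attachments, so it is $(n-2)$-connected.

\smallskip\noindent\emph{Step 2.} By Step 1 and \eqref{eq:restrict}, $Q$ is homotopy
Cohen-Macaulay. By Lemma \ref{lem:delete} and \eqref{eq:restrict}, it remains to show for
$x\in\bar Q$ that $\Delta((\hz,x))*\Delta((x,\ho))$ is null-homotopic in
$Y=\Delta(\bar Q-\{x\})$.

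Step 1 for $[\hz,x]$ and Lemma \ref{lem:join} reduce this to the subcomplexes
$A_{\hz,p}*\Delta((x,\ho))$ with $p\in f^{-1}(x)$. Fix such a $p$. Step 1 for the map
$P_{\ge p}\to[x,\ho]$ and Lemma \ref{lem:join} reduce it further to the subcomplexes
$A_{\hz,p}*A_{p,h}$ with $h>p$ maximal. The latter is the image of the link of $p$ in
$\Delta((\hz,h))$. This link has dimension $n-3$, so it is null-homotopic in
$\Delta((\hz,h)-\{p\})$, which is $(n-3)$-connected by hypothesis. As $f$ is injective on
$\langle h\rangle$, it maps this null-homotopy into $Y$.
\end{proof}

\subsection{A poset fiber theorem for convex ear decompositions}
We work in the setting of Theorem \ref{th:ears}. For $G\in X_q$ let $G^q$ be the first facet of
$X_q$ containing $G$. By the definition of a shelling,
\begin{equation}\label{eq:first}
H=G^{f(H)}\quad\Longleftrightarrow\quad R(H)\subseteq G\subseteq H.
\end{equation}
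A \emph{flag} in a facet $F$ of $X$ is a chain $S_1\subset\dots\subset S_k$ of non-empty proper
subsets of $F$, where $k\ge0$. We always put $S_0=\emptyset$ and $S_{k+1}=F$. The flags in $F$
form the barycentric subdivision of the boundary of a simplex, which is the boundary of a
simplicial polytope. The map $f$ carries it isomorphically onto a subcomplex $\Sigma_F$ of
$\Delta(\bar Q)$. Call a flag \emph{new} if $R(S_{i+1})\subseteq S_i$ for $0\le i\le k$.

\begin{lemma}\label{lem:lift}
The spheres $\Sigma_F$ cover $\Delta(\bar Q)$. The image of a flag in $F$ lies in no
$\Sigma_{F'}$ with $F'\prec F$ if and only if the flag is new.
\end{lemma}

\begin{proof}
Let $\gamma=\{q_1<\dots<q_k\}$ be a chain of $\bar Q$ and put $q_{k+1}=\ho$. Define
$G_0=\emptyset$, $G_i=G_{i-1}^{\,q_i}$ and $F(\gamma)=G_{k+1}$. Then
$\gamma\in\Sigma_{F(\gamma)}$.

Let $S_1\subset\dots\subset S_k$ be any flag with image $\gamma$, in a facet $F$. If
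$G_i\preceq S_i$, then by (ii) some facet $H'\preceq S_{i+1}$ of $X_{q_{i+1}}$ contains $G_i$,
and so $G_{i+1}\preceq S_{i+1}$. By induction $F(\gamma)\preceq F$. Thus $F(\gamma)$ is the
first facet whose sphere contains $\gamma$. Since $f$ is injective on the faces of $F$, we have
$F(\gamma)=F$ if and only if $G_i=S_i$ for all $i$. By \eqref{eq:first}, this says that the
flag is new.
\end{proof}

Call a facet $F$ \emph{essential} if it has a new flag. The deletion of a vertex $v$ from a
face $S$ is \emph{admissible} if $v\notin R(S)$. Let $L_F$ be the set of faces which can be
reached from $F$ by admissible deletions, ordered by inclusion.

\begin{lemma}\label{lem:ear}
Let $F$ be essential.
\begin{enumerate}
\item[(a)] $L_F$ contains $\emptyset$ and all members of new flags, and it is closed under
intersection. Its cover relations are the admissible deletions.
\item[(b)] For each $S\in\bar L_F$ there is a shelling of $\Delta(\bar L_F)$ in which $S$
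belongs to no restriction face.
\item[(c)] If $F$ is the first facet of $X$, then every flag in $F$ is new. Otherwise
$\Delta(\bar L_F)$ is a PL ball whose interior faces are exactly the new flags.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (i), if $v$ can be admissibly deleted from a face, then it can be admissibly deleted
from every subset of that face containing $v$. Hence, for a new flag, the vertices of
$S_{i+1}-S_i$ can be deleted from $S_{i+1}$ in any order. In particular $\emptyset\in L_F$.
Given $U,V\in L_F$, apply to $U$ a sequence of deletions leading from $F$ to $V$, skipping the
vertices not in $U$. This is an admissible sequence from $U$ to $U\cap V$. The remaining
assertions follow.

(b) We use the standard labeling of a semimodular lattice \cite{Bj80}, reading chains
downwards. List $L_F$ as $Z_1=F,Z_2,\dots$ so that each set comes after its proper supersets
and the supersets of $S$ are $Z_1,\dots,Z_m$. Label the step from $U$ to $U-\{v\}$ by the least
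$i$ with $U\cap Z_i=U-\{v\}$.

Let $U\supsetneq V$ in $L_F$, and let $i$ be least with $U\supsetneq U\cap Z_i\supseteq V$. For
some $v$, the set $Z_i\cup\{v\}$ precedes $Z_i$ in the list. By minimality it contains $U$, so
$U\cap Z_i=U-\{v\}$. All labels between $U$ and $V$ are at least $i$, and the label $i$ occurs
exactly on the steps which delete $v$. Every maximal chain from $U$ to $V$ has such a step.
Therefore an increasing chain must begin by deleting $v$. By induction there is exactly one
increasing chain, and it is lexicographically first. So this is an EL-labeling.

Labels above $S$ are at most $m$. Labels below $S$ exceed $m$, because $Z_1,\dots,Z_m$ contain
$S$. Hence no chain descends at $S$.

(c) If $F$ is the first facet, then $R(F)=\emptyset$, and (i) shows that all flags are new.
Otherwise there is some $v\in R(F)$, and $F-\{v\}\notin L_F$. Then $\Delta(\bar L_F)$ is a
shellable, full-dimensional, proper subcomplex of a sphere, and so it is a PL ball.

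For a new flag, all sets between $S_i$ and $S_{i+1}$ belong to $L_F$. Every ridge containing
the flag therefore lies in two facets, and the flag is interior. Now take a flag in $L_F$ which
is not new, say $v\in R(S_{i+1})-S_i$. Choose an admissible sequence from $S_{i+1}$ to $S_i$
which deletes $v$ as early as possible. As $v$ is not deleted first, the sequence has
consecutive terms $U$, $U-\{u\}$, $U-\{u,v\}$. By our choice and (a), $U-\{v\}\notin L_F$.
Extend the flag and this sequence to a maximal chain, and omit $U-\{u\}$. The result is a ridge
which contains the flag and lies in only one facet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ears}]
For essential $F$ let $\Delta_F=f(\Delta(\bar L_F))\subseteq\Sigma_F$, and order these
complexes by $\prec$. By Lemmas \ref{lem:lift} and \ref{lem:ear}(a), they cover
$\Delta(\bar Q)$, and the union of those preceding $\Delta_F$ is
$\bigcup_{F'\prec F}\Sigma_{F'}$. By Lemma \ref{lem:ear}(c), the first one is the whole sphere
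$\Sigma_F$, and each later one is a ball which meets this union exactly in its boundary. This
is a convex ear decomposition.

Now fix $x\in\bar Q$. By Lemma \ref{lem:ear}(b), each $\Delta_F$ has a shelling in which $x$
belongs to no restriction face. Write $r(\sigma)$ for the restriction of a facet $\sigma$ in
this shelling, and let $\gamma\subseteq\sigma$. Consider the induced shelling of the link of
$\gamma$ in $\Delta_F$. If $\gamma$ is a boundary face, the link is a ball, and no facet equals
its restriction. If $\gamma$ is interior, the link is a sphere, and the last facet is the only
one which equals its restriction. (All faces of the first ear count as interior.) Hence
\[\gamma\text{ is interior and }\sigma\text{ is the last facet of }\Delta_F
\text{ containing it}\quad\Longleftrightarrow\quad\sigma-r(\sigma)\subseteq\gamma.\]
List the facets of $\Delta(\bar Q)$ ear by ear, reversing the chosen shelling within each ear.
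The equivalence shows that this is a shelling, with restrictions $\sigma-r(\sigma)$.

In this shelling, every facet containing $x$ has $x$ in its restriction. So each face avoiding
$x$ first appears in a facet avoiding $x$. Thus $\Delta(\bar Q-\{x\})$ is pure of full
dimension, and omitting the facets which contain $x$ leaves a shelling of it.
\end{proof}

\begin{remark}\label{rem:geom}
Let $X$ be the independence complex of a matroid, let $f$ be the closure map onto its lattice
of flats, and shell the fibers lexicographically. Then $v\in R(H)$ if and only if $v$ lies in
the fundamental circuit, with respect to $H$, of an earlier element of $f(H)$. This gives (i),
and for (ii) one takes $H'=(H-G)\cup G'$. The resulting ears are those of \cite{NS}.
\end{remark}

\section{Applications to non-crossing partitions}\label{sec:NC}

\subsection{Finite Coxeter groups}
We keep the notation of Section \ref{sub:NC}. Let $X$ consist of the sets
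$G=\{g_1>\dots>g_k\}\subseteq T$ for which $g_1\cdots g_k$ is reduced and $\le_T c$, and put
$f(G)=g_1\cdots g_k$. By the subword property, $X$ is a simplicial complex and $f:X\to\NC(W)$
is a rank-preserving poset map. It is injective on the faces of each simplex, because the roots
of $G$ form a basis of $\Mov(f(G))$. For distinct sets of equal size, write $G'\prec G$ if the
least element of their symmetric difference lies in $G'$.

The complex $X$ is the positive part of the cluster complex, as realized by Brady and Watt
\cite{BW}. A variant of the lexicographic order is used in \cite{ABMW} to shell the whole
cluster complex, and homology bases for $\NC(W)$ indexed by decreasing factorizations appear in
\cite{Zoque,Zhang}. We derive all that we need from (E1)--(E3). The essential point is a
description of the restriction faces which makes condition (i) evident.

\begin{lemma}\label{lem:swap}
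Let $s<t$ be reflections with $st\le_T c$. Then $sts>s$, and $\rho_{sts}-\rho_t$ is a multiple
of $\rho_s$.
\end{lemma}

\begin{proof}
We have $s(\rho_t)=\rho_t+\lambda\rho_s$, where
$\lambda=-2(\rho_s,\rho_t)=-E(\rho_t,\rho_s)\ge0$ by (E1)--(E3). This root is positive, so it
is $\rho_{sts}$. If $\lambda=0$, then $sts=t>s$. Otherwise $E(\rho_s,\rho_{sts})=\lambda>0$,
and (E3) gives $s\le sts$. Equality is excluded since $s\ne t$.
\end{proof}

For $H\in X$, let $D(H)$ be the set of $v\in H$ for which there is a reflection $t<v$ such that
$\rho_t\in\Mov(f(H))$ and the coefficient of $\rho_v$ is negative when $\rho_t$ is expanded in
the roots of $H$. Such an expansion does not change when $H$ is enlarged. Hence
\begin{equation}\label{eq:mono}
G\subseteq H\quad\Longrightarrow\quad D(G)\subseteq D(H).
\end{equation}

\begin{lemma}\label{lem:insert}
Let $G\in X$, and let $w$ cover $f(G)$ in $\NC(W)$.
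\begin{enumerate}
\item[(a)] Some face in $f^{-1}(w)$ contains $G$. If $G^w=G\cup\{v\}$ is the first such face
with respect to $\prec$, then $v\notin D(G^w)$.
\item[(b)] If $f(G')=f(G)$ and $G'\prec G$, then $(G')^w\prec G^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $G=\{g_1>\dots>g_k\}$, and set $g_0=+\infty$ and $g_{k+1}=-\infty$. Define reflections
$a_0,\dots,a_k$ by
\[w=g_1\cdots g_i\,a_i\,g_{i+1}\cdots g_k.\]
Thus $a_k=f(G)^{-1}w$ and $a_{i-1}=g_ia_ig_i$. The faces in $f^{-1}(w)$ containing $G$ are the
sets $G\cup\{a_i\}$ with $g_i>a_i>g_{i+1}$.

Let $j$ be the largest index with $g_j>a_j$. For $i>j$ we have $g_i<a_i$ and $g_ia_i\le_T c$.
By Lemma \ref{lem:swap}, $a_{i-1}>g_i$, and $\rho_{a_{i-1}}-\rho_{a_i}$ is a multiple of
$\rho_{g_i}$. In particular $a_j>g_{j+1}$, so $G\cup\{a_j\}$ is one of the faces in question.
Any other one has index $i<j$, and then $a_i>g_{i+1}\ge g_j>a_j$. Hence $v=a_j$.

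Put $a=a_k$. We have just seen that $\rho_v-\rho_a\in\Mov(f(G))$. By (E2), the functional
$E(\,\cdot\,,\rho_a)$ vanishes on the roots of $G$. So $E(\rho_v,\rho_a)=E(\rho_a,\rho_a)=1$,
and on $\Mov(w)$ this functional is the coefficient of $\rho_v$ in the basis given by $G^w$. By
(E3), $E(\rho_v,\rho_a)>0$ forces $v\le a$. Then (E3) gives $E(\rho_t,\rho_a)\ge0$ for all
$t<v$. Thus $v\notin D(G^w)$.

(b) Write $G'=\{g'_1>\dots>g'_k\}$ and let $i$ be the largest index with $g'_i\ne g_i$, so that
$g'_i<g_i$. The reflections $a_k,\dots,a_i$ are the same for $G$ and $G'$. If $g_j>a_j$ for
some $j>i$, or if $g'_i>a_i$, then the rule in (a) adds the same vertex to $G$ and to $G'$, and
their order is preserved. Otherwise $g'_i<a_i$. Listed increasingly, $(G')^w$ then begins with
$g_k,\dots,g_{i+1},g'_i$, while $G^w$ begins with $g_k,\dots,g_{i+1},\min(a_i,g_i)$. Since
$g'_i<\min(a_i,g_i)$, we get $(G')^w\prec G^w$.
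\end{proof}

Repeated use of part (a) shows that $f$ is surjective and that each fiber $X_w$ is pure, with
set of facets $f^{-1}(w)$.

\begin{lemma}\label{lem:shell}
For every $w\in\NC(W)$, the order $\prec$ is a shelling of $X_w$, with restrictions
$R(H)=D(H)$.
\end{lemma}

\begin{proof}
Let $G\in X_w$ and let $H$ be the first facet of $X_w$ containing $G$. For $v\in H-G$, it is
also the first facet containing $H-\{v\}$, so $v\notin D(H)$ by Lemma \ref{lem:insert}(a). Thus
$D(H)\subseteq G\subseteq H$. It remains to show that no other facet of $X_w$ satisfies these
inclusions.

Let $t_1<\dots<t_m$ be the reflections whose roots lie in $\Mov(w)$. For small $\varepsilon>0$
put
\[z=\sum_{g\in G}\rho_g+\sum_{i=1}^m\varepsilon^i\rho_{t_i}.\]
Let $H$ be any facet of $X_w$ with $D(H)\subseteq G\subseteq H$, and expand $z$ in the roots of
$H$. For $v\in G$ the coefficient of $\rho_v$ is $1+O(\varepsilon)$. For $v\in H-G$, the first
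$t_i$ whose root involves $\rho_v$ satisfies $t_i\le v$, and its coefficient is positive since
$v\notin D(H)$. Hence $z$ is a strictly positive combination of the roots of $H$.

Finally, suppose that a vector $z$ is a strictly positive combination of the roots of
$H=\{h_1>\dots>h_k\}\in X$ and also of those of $H'=\{h'_1>\dots>h'_k\}\in X$. By (E1) and
(E2), $E(\rho_{h_1},z)$ is the coefficient of $\rho_{h_1}$ in the first expression, so it is
positive. If $h'_1<h_1$, then the second expression and (E3) give $E(\rho_{h_1},z)\le0$, a
contradiction. By symmetry $h_1=h'_1$, and this root has the same coefficient in both
expressions. Subtracting it and using induction gives $H=H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:NC}]
Every interval of $\NC(W)$ is isomorphic to some $[e,w]$ with $w\le_T c$. We apply Theorem
\ref{th:ears} to $f:X_w\to[e,w]$. The fibers are shelled by Lemma \ref{lem:shell}, and
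condition (i) is \eqref{eq:mono}. If $|H-G|=1$, then condition (ii) holds with
$H'=(G')^{f(H)}$, because $H'\prec G^{f(H)}\preceq H$ by Lemma \ref{lem:insert}(b). The general
case follows by adding the vertices of $H-G$ one at a time.
\end{proof}

\begin{remark}\label{rem:sharp}
If $W$ has rank at least three, then it has two distinct commuting simple reflections $s$ and
$t$. The element $st$ lies in the proper part of $\NC(W)$ and covers only $s$ and $t$. Deleting
these two elements leaves a maximal chain which is too short. So the proper part of $\NC(W)$ is
not $3$-Cohen-Macaulay.
\end{remark}

\subsection{Intervals in the absolute order}
The next proof uses only that $T$ is closed under conjugation and that $\ell(t^2)\le1$ for
$t\in T$. Its contraction argument is in the spirit of the homotopy complementation formula of
Bj\"orner and Walker \cite{BjWk}, but needs no lattice property.

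\begin{proof}[Proof of Theorem \ref{th:abs}]
We verify the hypothesis of Lemma \ref{lem:delete}. After a translation we may assume that the
interval considered there is $[e,w]$, with $e<_T x<_T w$. Put $y=x^{-1}w$ and
\[M=\bigl([e,x]\times[e,y]\bigr)-\{(e,e),(x,e),(x,y)\},\qquad\varphi(a,b)=ab.\]
If $a\le_T a'\le_T x$ and $b\le_T b'\le_T y$, then
\[w=a\cdot(a^{-1}a')\cdot(a'^{-1}x)\cdot b\cdot(b^{-1}b')\cdot(b'^{-1}y)\]
is reduced. By the subword property, $ab\le_T a'b'\le_T w$ and $\ell(ab)=\ell(a)+\ell(b)$. So
$\varphi$ is a poset map from $M$ to $(e,w)$.

Its image avoids $x$. Indeed, suppose that $ab=x$ with $(a,b)\in M$. Then $b\neq e$, and a
reflection $t\le_T b$ lies below both $x$ and $y$. The subword property for $w=xy$ gives
$\ell(t^2)=2$. This is impossible, since $t^2$ is a reflection or the identity.

The elements $(a,e)$ and $(x,b)$ of $M$ form a subposet which $\varphi$ maps isomorphically
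onto $(e,x)\cup(x,w)$. Hence the inclusion in Lemma \ref{lem:delete} factors through
$\Delta(M)$, and it suffices to show that $M$ is contractible.

Let $M'=\{(a,b)\in M:b\ne e\}$. The comparisons $(a,b)\ge(e,b)\le(e,y)$ show that $M'$ is
contractible. For $(a,e)\in M-M'$, the elements $(a',b)$ of $M'$ above it also form a
contractible poset, by the comparisons $(a',b)\ge(a,b)\le(a,y)$. Here we use $a\ne x$. By (T4),
the inclusion $M'\hookrightarrow M$ is a homotopy equivalence, so $M$ is contractible.

The last statement follows because $\NC(W)$ is EL-shellable for every well-generated complex
reflection group \cite[Theorem 1.3]{Mu}. That result relies on the classification and, for
exceptional groups, on a computer calculation.
\end{proof}

\section{Applications to injective words}\label{sec:words}

We use the lexicographic shelling of $\I_n$ from \cite{BjWa}, with its restrictions made
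explicit. For $u\in\I_n$ let $u^*$ be the lexicographically first word of length $n$ containing
$u$. It is obtained by merging $u$ with the increasing list of the missing letters, always
taking the smaller of the two available first letters. Consequently, a subword $u$ of a
permutation $\pi$ has $u^*=\pi$ if and only if every letter missing from $u$
\begin{itemize}
\item is larger than all letters to its left in $\pi$, and
\item is the last letter of $\pi$ or is immediately followed by a larger one.
\end{itemize}
Let $R(\pi)$ arise from $\pi$ by deleting all letters with these two properties. Then
$\{u:u^*=\pi\}=[R(\pi),\pi]$.

\begin{proof}[Proof of Theorem \ref{th:words}]
Permuting the letters induces automorphisms of $\I_n$, so only the length $k$ of $x$ matters.

Let $k=1$ and take $x=n$. Deleting the letter $n$ from each word defines a poset map from
$\I_n-\{\emptyset,x\}$ onto $\I_{n-1}-\{\emptyset\}$. It is a retraction and is pointwise below
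the identity, so it is a homotopy equivalence. The target has rank $n-2$. Its reduced Euler
characteristic is, up to sign, $\sum_{i=0}^{n-1}(-1)^i(n-1)!/i!$. This is the number of
derangements of $n-1$ letters, which is non-zero for $n\ge3$. Thus $\I_n-\{\emptyset,x\}$ has
non-zero reduced homology in some degree at most $n-2$. As it has rank $n-1$, it is not
Cohen-Macaulay.

Now let $k\ge2$ and take $x=n\,(n-1)\cdots(n-k+1)$. Let $K$ be the order ideal of words which
do not contain $x$. If a permutation $\pi$ contains $x$, then no letter of $x$ has both
properties above: the letter $n$ is followed by a smaller one, and the other letters of $x$
come after $n$. So $x\le R(\pi)$. It follows that $u\in K$ implies $u^*\in K$. Hence the
intervals $[R(\pi),\pi]$ with $\pi\in K$ give a shelling of the Boolean cell complex with face
poset $K$. In particular, $K$ is homotopy Cohen-Macaulay of rank $n$.

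We check (T3) for $\I_n-\{\emptyset,x\}$. An open interval between two words is the proper part
of a Boolean algebra, possibly with $x$ deleted. It is a sphere or is contractible, and this
also shows that the poset is graded. It remains to consider $(\I_n)_{>u}-\{x\}$ for
$u\ne x$. Unless $u<x$, this equals $(\I_n)_{>u}$, which is spherical.

Let $u<x$, and consider the inclusion $K_{>u}\hookrightarrow(\I_n)_{>u}-\{x\}$. Its fiber over
$z$ is $\{y\in K:u<y\le z\}$, which has a maximum if $z\in K$. Otherwise $z>x$. Choose a letter
$a$ of $z$ which is not in $x$, and write $y+a$ for the subword of $z$ formed by $a$ and the
letters of $y$. If $y\in K$, then $y+a\in K$, and the comparisons $y\le y+a\ge u+a$ contract
the fiber. By (T4), $(\I_n)_{>u}-\{x\}$ is homotopy equivalent to $K_{>u}$, which is spherical
of the same dimension.
\end{proof}

\end{document}
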